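\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ti}{\textup i}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\tot}{\mathrm{tot}}

\begin{document}

\title[Supersymmetric spin chains and Painlev\'e VI]
{Supersymmetric spin chains of arbitrary spin and the Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\geq3$ we study a supersymmetric elliptic chain of spin $(k-2)/2$, the case $k=3$ being the supersymmetric XYZ chain. We prove that the magnetizations of its zero-energy states solve Painlev\'e VI as functions of the coupling, and that adding two sites is a B\"acklund transformation. Every algebraic Picard solution occurs as a seed. As applications, we compute the order parameter for all spins and all odd lengths, determine its thermodynamic limit, and show that its scaling limit solves the $tt^*$ equation of Cecotti and Vafa.
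\end{abstract}

\maketitle

\section{Introduction}

The XYZ chain with crossing parameter $\pi/3$ and an odd number of sites has two ground states, which are annihilated by a lattice supersymmetry \cite{hf,hl2}. Bazhanov and Mangazeev \cite{bm1,bm2,mb} discovered that quantities attached to these states are given by polynomials obeying recursions of Painlev\'e type. Rosengren \cite{r} proved that the polynomials belong to a lattice of Painlev\'e VI tau functions, generated from one algebraic solution in Picard's family. The polynomials were related to eigenvectors and correlation functions in \cite{bh,hr,zj}, under additional assumptions. All this work concerns spin $1/2$, and Painlev\'e VI is recognized at the end of a computation. One would like to know why a finite spin chain should obey an isomonodromy equation, and whether the infinitely many other algebraic Picard solutions play a similar role.

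Here we answer both questions. For each $k\geq3$ we construct a nearest-neighbour chain with $k-1$ states per site and an elliptic modulus $\tau$. Its zero-energy states are eigenvectors of the spin $(k-2)/2$ eight-vertex transfer matrix. A single site carries a Fuchsian system with dihedral monodromy and four residue matrices $R_a$. Let $\Pi$ be the projection on the zero-energy states of a chain with $L=2n+1$ sites. Our main result, Theorem~\ref{main}, states that the total magnetizations
$$\Pi\,\big(R_a^{(1)}+\dots+R_a^{(L)}\big)\,\Pi$$
are the residues of a Fuchsian system with the same monodromy and with all exponents multiplied by $L$. They therefore solve the Schlesinger equations in $\tau$, and $n$ counts B\"acklund transformations. The reason is that the chain has a projective line of supercharges, all with the same Hamiltonian. The Fuchsian system lives on that line.

The formalism of length-changing supercharges is due to Yang and Fendley \cite{yf}, Hagendorf and Fendley \cite{hf} and Hagendorf \cite{h}. Our chain reduces to that of \cite{hf} for $k=3$, and to the trigonometric chains of \cite{h} as $\tau\to\ti\infty$. The use of cohomology to control zero-energy states, overlaps and transfer matrix eigenvalues follows Hagendorf and Li\'enardy \cite{hl1,hl2}. For higher spin in the trigonometric case, linear differential equations for $Q$-functions were found in \cite{dst}. We have not found a relation between Painlev\'e VI and chains with $k>3$ in the literature.

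The paper is organized as follows. In \S\ref{ss} we attach a supercharge to any binary form and compute its cohomology. In \S\ref{es} we specialize to a pencil of theta functions and obtain the Hamiltonian. The Fuchsian systems and the seed solutions are described in \S\ref{fs}, and the main result is proved in \S\ref{is}. The applications in \S\ref{as} are an exact formula for the order parameter (Theorem~\ref{ft}), spontaneous order for all spins (Corollary~\ref{tl}), an overlap formula of the type conjectured in \cite{mb} (Corollary~\ref{oc}) and the scaling limit (Theorem~\ref{st}).

\section{Lattice supersymmetry}\label{ss}

\subsection{Cyclic words}
Let $V$ be a finite-dimensional complex vector space. We write $\cH_L$ for the subspace of $V^{\otimes L}$ where the cyclic shift acts by $(-1)^{L-1}$, and put $\cH_0=0$. Let $\mathsf c$ be the averaging projection on $\cH_L$, and $[v_1\dotsm v_L]=\mathsf c(v_1\otimes\dots\otimes v_L)$. For linear maps $\Delta:V\to V\otimes V$ and $\mu:V\otimes V\to V$, define
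\begin{align*}
Q(\Delta)&=\sqrt{L(L+1)}\;\mathsf c\circ(\Delta\otimes\id):\ \cH_L\to\cH_{L+1},\\
\bar Q(\mu)&=\sqrt{L(L+1)}\;\mathsf c\circ(\mu\otimes\id):\ \cH_{L+1}\to\cH_L.
\end{align*}
If $V$ has an inner product, then $Q(\Delta)^\dagger=\bar Q(\Delta^\dagger)$. On cyclic words,
\begin{equation}\label{qw}
Q(\Delta)[v_1\dotsm v_L]=\sqrt{\frac{L+1}L}\,\sum_{i=1}^L(-1)^{i-1}[v_1\dotsm\Delta v_i\dotsm v_L].
\end{equation}
Similarly, $\bar Q(\mu)$ is a signed sum over pairs of cyclically adjacent letters.

We need two consequences, cf.\ \cite[\S2.2]{h}. First, by telescoping, the operators do not change if we add $f\mapsto v\otimes f+f\otimes v$ to $\Delta$, or $f\otimes g\mapsto l(f)g+l(g)f$ to $\mu$, where $v\in V$ and $l\in V^*$. We call these gauge terms. Second, terms acting on disjoint letters cancel in the anticommutator. For $L\geq3$ this leaves $\{Q(\Delta),\bar Q(\mu)\}=\sum_{i=1}^Lh_{i,i+1}$ on $\cH_L$, where
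\begin{equation}\label{hd}
h=\Delta\mu-(\mu\otimes\id)(\id\otimes\Delta)-(\id\otimes\mu)(\Delta\otimes\id)+\tfrac12(\mu\Delta\otimes\id+\id\otimes\mu\Delta).
\end{equation}

\subsection{Binary forms}
From now on, $k\geq3$ and $V$ is the space of polynomials in $w$ of degree at most $k-2$. For a polynomial $P$ of degree at most $k$, let
$$(\Delta_Pf)(w,w')=\frac{P(w')f(w)-P(w)f(w')}{w'-w}-\frac{P'(w)f(w')+P'(w')f(w)}k.$$
The terms of degree $k-1$ in $w$ or $w'$ cancel, so $\Delta_Pf\in V\otimes V$. The operator $Q_P=Q(\Delta_P)$ is linear in $P$. It vanishes on $\cH_1$, since $\Delta_Pf$ is symmetric.

Suppose that $P$, viewed as a form of degree $k$, has simple zeros $w_c\in\mathbb P^1$, $c\in\mathbb Z/k\mathbb Z$. Put
$$\delta_c(f)=\operatorname{Res}_{w=w_c}\frac{f\,dw}{P}.$$
The map $f\mapsto(\delta_cf)_c$ identifies $V$ with the space $\mathbb C_0^k$ of vectors with coordinate sum zero. Let $\eps_c$ be the unit vectors in $\mathbb C^k$ and $\mathbf 1=\sum_c\eps_c$. Evaluating $\Delta_Pf$ at pairs of zeros, we find that in these coordinates
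\begin{equation}\label{dc}
\Delta_Pf=\sum_cf_c\,\eps_c\otimes\eps_c-\frac1k(f\otimes\mathbf 1+\mathbf 1\otimes f).
\end{equation}
(If one zero is infinite, this follows by continuity.) Thus $Q_P$ is the differential of the reduced cyclic cochain complex of the algebra $\mathbb C^k$ \cite{lo}. We compute its cohomology directly.

\begin{lemma}\label{cl}
We have $Q_P^2=0$. For odd $L$, the map $F\mapsto(\delta_c^{\otimes L}F)_c$ induces an isomorphism from the cohomology of $Q_P$ at $\cH_L$ to $\mathbb C_0^k$. For $a\neq b$, the vector $(\eps_a-\eps_b)^{\otimes L}$ is closed and is mapped to $\eps_a-\eps_b$. Moreover, if $Q_PF=0$, then
\begin{equation}\label{add}
(\delta_a+\delta_b)^{\otimes L}F=\delta_a^{\otimes L}F+\delta_b^{\otimes L}F,\qquad a\neq b.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p$ and use the basis $\beta_a=\eps_a-\eps_p$, $a\neq p$. By \eqref{dc}, $\Delta_P\beta_a=\beta_a\otimes\beta_a$ up to the gauge term with $v=\eps_p-\mathbf 1/k$. In \eqref{qw}, a run of $m$ equal letters is therefore lengthened by one if $m$ is odd, and contributes zero if $m$ is even. This defines an acyclic complex $\mathcal C$ with one basis vector for each $m\geq1$.

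The whole complex is a direct sum, indexed by the cyclic word obtained by collapsing each run to one letter. A summand with $s\geq2$ runs is the quotient of $\mathcal C^{\otimes s}$ by a finite cyclic group, and is acyclic. The constant words vanish for even $L$. Hence $Q_P^2=0$, and for odd $L$ the cohomology has the basis $\beta_a^{\otimes L}$.

For $I\subseteq\mathbb Z/k\mathbb Z$, let $\delta_I=\sum_{c\in I}\delta_c$. Then $(\delta_I\otimes\delta_I)\Delta_P=(1-2|I|/k)\,\delta_I$. Since $\delta_I^{\otimes(L-1)}$ vanishes on $\cH_{L-1}$, it follows that $\delta_I^{\otimes L}$ vanishes on $\im Q_P$. Finally, $\delta_I(\beta_a)\in\{0,\pm1\}$, so $\delta_I^{\otimes L}(\beta_a^{\otimes L})=\delta_I(\beta_a)$. This gives the remaining statements.
\end{proof}

\begin{lemma}\label{al}
Let $\alpha_c=\eps_c-\eps_{c+1}$, and define $\mu$ by
\begin{equation}\label{mu}
\mu(\alpha_a\otimes\alpha_b)=\delta_{ab}\,\alpha_a-\frac1k(\alpha_a+\alpha_b).
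\end{equation}
Then $\{Q_P,\bar Q(\mu)\}=0$ on $\cH_L$ for $L\geq3$.
\end{lemma}

\begin{proof}
Take $p=1$, so that $\beta_a=-(\alpha_1+\dots+\alpha_{a-1})$ for $2\leq a\leq k$. Up to gauge terms, $\Delta_P\beta_a=\beta_a\otimes\beta_a$ and $\mu(\beta_a\otimes\beta_b)=-\beta_m$, where $m=\min(a,b)$. Then \eqref{hd} gives
$$h(\beta_a\otimes\beta_b)=-(\beta_m-\beta_a)\otimes(\beta_m-\beta_b)=0.\qedhere$$
\end{proof}

\section{The elliptic chain}\label{es}

\subsection{A pencil of theta functions}
Fix $\tau\in\ti\mathbb R_{>0}$ and put $\eta=1/k$. We scale the argument of Jacobi's theta functions so that $\theta(x)=\theta_1(x|\tau)$ vanishes on $\mathbb Z+\tau\mathbb Z$, and write $\theta(x\pm u)=\theta(x+u)\theta(x-u)$. A polynomial $f$ of degree at most $m$ is identified with $\theta(x)^{2m}f(\wp(x))$. In this way we obtain all even entire functions with
$$f(x+1)=f(x),\qquad f(x+\tau)=e^{-2\pi\ti m(2x+\tau)}f(x).$$

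With $m=k$, consider the pencil
$$P_y(x)=\theta_4(kx|k\tau/2)-y\,\theta_3(kx|k\tau/2).$$
We write the corresponding supercharges as $Q_y=Q_0-yQ_\infty$. The function
$$Y(x)=\frac{\theta_4(kx|k\tau/2)}{\theta_3(kx|k\tau/2)}$$
is even, real on $\mathbb R$ and elliptic of order two for the lattice $\eta\mathbb Z+\tau\mathbb Z$. It satisfies $Y(x+\eta/2)=1/Y(x)$ and $Y(x+\tau/2)=-Y(x)$. Its critical values, taken at $0$, $\tau/2$, $\eta/2$ and $(\eta+\tau)/2$, are
$$e_0=\kappa,\qquad e_1=-\kappa,\qquad e_2=1/\kappa,\qquad e_3=-1/\kappa,$$
where $\kappa=Y(0)$. As $\tau/\ti$ runs from $0$ to $\infty$, $\kappa$ increases from $0$ to $1$. The cross-ratio of the four points is
$$t=\left(\frac{1-\kappa^2}{1+\kappa^2}\right)^2.$$

We call $u$ regular if $y=Y(u)$ is finite and different from each $e_a$. Then $P_y$ has the simple zeros $w_c=\wp(u+c\eta)$, and $\delta_c=\delta(u+c\eta)$, where
\begin{equation}\label{du}
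\delta(u)f=C\,\frac{\theta(2u)f(u)}{(\partial_xP_y)(u)}.
\end{equation}
Here $C\neq0$ depends only on $\tau$. We denote the coordinate map $V\to\mathbb C_0^k$ by $U(u)$.

\subsection{The inner product}
Let
$$\varphi(x)=\frac{\theta_2(kx|k\tau)}{\theta(x\pm\eta/2)},\qquad K(x,v)=\varphi(x+v)\varphi(x-v).$$
Since $\varphi$ is even and entire, $K$ is a symmetric element of $V\otimes V$. For regular $u$, the function $K(\cdot,u+(c+\frac12)\eta)$ vanishes at $u+b\eta$ exactly when $b\neq c,c+1$. Hence
\begin{equation}\label{ka}
U(u)K\big(\cdot,u+(c+\tfrac12)\eta\big)\ \text{ is a non-zero multiple of }\alpha_c.
\end{equation}
In particular, the functions $K(\cdot,v)$ span $V$. The following inner product is a version of Sklyanin's \cite{sk}; for its reproducing kernel, see \cite{r0}.

\begin{lemma}\label{il}
There is an inner product on $V$ for which evaluation at $x$ is represented by a non-zero multiple of $K(\cdot,\bar x+\tau/2)$.
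\end{lemma}

\begin{proof}
Write $x=s+\tau/4$ and $x'=s'+\tau/4$. Up to a non-zero factor independent of $x$, $K(x,\bar x'+\tau/2)$ equals
$$\mathcal R(s,s')=-e^{-\pi\ti(k-2)(s-\bar s')}\,\varphi(s-\bar s')\,
\frac{\theta_3(k(s+\bar s')|k\tau)}{\theta_4(s+\bar s'\pm\eta/2\,|\tau)}.$$
This kernel is Hermitian and its sections span $V$. It is thus the reproducing kernel of a non-degenerate Hermitian form.

Consider the matrix of $\mathcal R$ at the points $s=a/(k-1)$, $0\leq a\leq k-2$. It is invertible for all $\tau$, so its signature is constant. As $\tau\to\ti\infty$, a positive multiple of $\mathcal R$ tends to
$$\frac{1+z^k}{1-2z\cos(\pi/k)+z^2}=\sum_{m=0}^{k-2}\frac{\sin(\pi(m+1)/k)}{\sin(\pi/k)}\,z^m,\qquad z=e^{-2\pi\ti(s-\bar s')}.$$
The coefficients are positive, so the limit matrix is a positive definite circulant. Hence the form is positive definite for all $\tau$.
\end{proof}

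Let $u$ be regular with $y\neq0$, and let $a_c\in V$ represent $\delta(u+c\eta)$, so that $\delta(u+c\eta)f=\langle f,a_c\rangle$. Put $u^\sharp=\bar u+(\tau-\eta)/2$. Then $Y(u^\sharp)=-1/\bar y$. By \eqref{ka} and Lemma~\ref{il}, $U(u^\sharp)a_c$ is a non-zero multiple of $\alpha_c$. Since $\sum_ca_c=0$, the multiple does not depend on $c$:
\begin{equation}\label{ac}
U(u^\sharp)\,a_c=\Lambda(u)\,\alpha_c,\qquad\Lambda(u)\neq0.
\end{equation}

\subsection{The Hamiltonian}
We define $H=\{Q_0,Q_0^\dagger\}$ on $\cH_L$. By \eqref{hd}, it is a nearest-neighbour Hamiltonian. From now on $L=2n+1$, so $\cH_L$ is the translation-invariant sector. Let $\cG=\ker H\subseteq\cH_L$ be the space of zero-energy states, and $\Pi$ the orthogonal projection on $\cG$. For $L=1$, we have $\cG=V$.

\begin{proposition}\label{kp}
For all $y$, $\{Q_y,Q_y^\dagger\}=(1+|y|^2)H$, and $\{Q_\infty,Q_\infty^\dagger\}=H$. Consequently, $\cG$ is annihilated by all these supercharges and their adjoints, $\dim\cG=k-1$, and there are orthogonal decompositions
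\begin{equation}\label{hodge}
\ker Q_y\cap\cH_L=\cG\oplus Q_y\cH_{L-1},\qquad y\in\mathbb P^1.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $L\geq3$. By \eqref{dc},
\begin{equation}\label{dd}
\Delta_{P_y}^\dagger(a_b\otimes a_c)=\delta_{bc}\,a_b-\frac1k(a_b+a_c).
\end{equation}
By \eqref{ac}, this is a multiple of \eqref{mu} in the coordinates $U(u^\sharp)$. Lemma~\ref{al} then gives $\{Q_{-1/\bar y},Q_y^\dagger\}=0$, that is,
$$\{\bar yQ_0+Q_\infty,\ Q_0^\dagger-\bar yQ_\infty^\dagger\}=0$$
for generic $y$. Comparing coefficients, $\{Q_\infty,Q_0^\dagger\}=\{Q_0,Q_\infty^\dagger\}=0$ and $\{Q_\infty,Q_\infty^\dagger\}=H$. The rest follows from finite-dimensional Hodge theory and Lemma~\ref{cl}.
\end{proof}

\section{Seed solutions}\label{fs}

\subsection{A Fuchsian system}
For $\Psi\in\cG$, put
$$g_\Psi(u)=\delta(u)^{\otimes L}\Psi,\qquad\cY(u)\Psi=\big(g_\Psi(u+c\eta)\big)_{c\in\mathbb Z/k\mathbb Z}.$$
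The function $g_\Psi$ is even and elliptic. Up to an elementary factor, it is the overlap of $\Psi$ with a uniform product state. By Lemma~\ref{cl} and \eqref{hodge}, $\cY(u):\cG\to\mathbb C_0^k$ is invertible for each regular $u$.

We regard $\cY$ as a multivalued function of $y$. Its monodromy permutes the coordinates by maps $c\mapsto\pm c+b$. Near the four critical points listed in \S\ref{es}, the local monodromy $\rho_a$ is $c\mapsto-c$ for $a=0,1$ and $c\mapsto-1-c$ for $a=2,3$. Let $E_a=(1-\rho_a)/2$. For $1\leq j\leq k/2$, let $W_j\subseteq\mathbb C_0^k$ be spanned by the vectors $(e^{\pm2\pi\ti jc/k})_c$.

\begin{proposition}\label{fp}
There are operators $M_a$ on $\cG$ such that
\begin{equation}\label{fe}
\partial_y\cY=\cY\sum_{a=0}^3\frac{M_a}{y-e_a},\qquad\sum_{a=0}^3M_a=-L.
\end{equation}
The subspaces $\cG_j=\cY^{-1}W_j$ are independent of $y$ and invariant under each $M_a$. The restriction of $M_a$ to $\cG_j$ is conjugate to that of $-LE_a/2$ to $W_j$.

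If $\cG$ is identified with $\mathbb C_0^k$ through the isomorphism $\lim_{u\to\eta/2+\tau/4}y^L\cY$, then, as $\tau$ varies,
\begin{align}
\label{de}d\cY&=\cY\sum_aM_a\,d\log(y-e_a),\\
\label{se}dM_a&=\sum_{b\neq a}[M_a,M_b]\,d\log(e_a-e_b).
\end{align}
\end{proposition}

\begin{proof}
As $y\to e_a$, the zeros $w_c$ and $w_{c'}$ collide when $c'=\rho_a(c)\neq c$. In that case $\delta_c$ and $\delta_{c'}$ are $O(|y-e_a|^{-1/2})$. Their sum is a contour integral around both zeros, and is holomorphic in $y$. Write $g_c=g_\Psi(u+c\eta)$. By \eqref{add}, $g_c+g_{c'}$ is holomorphic. Since $L$ is odd, $(y-e_a)^{L/2}(g_c-g_{c'})$ is single-valued and bounded, hence holomorphic. If $\rho_a(c)=c$, then $\delta_c$ itself is holomorphic. Thus
$$\widehat\cY_a=(y-e_a)^{LE_a/2}\,\cY$$
is holomorphic at $e_a$. Similarly, $\widehat\cY_\infty=y^L\cY$ is holomorphic at $\infty$.

The permutations $\rho_0$ and $\rho_2$ have two fixed points in total, so $\sum_a\operatorname{rk}E_a=2k-2$. Hence
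$$(\det\cY)^2\prod_a(y-e_a)^{L\operatorname{rk}E_a}$$
is holomorphic on $\mathbb P^1$, and so is a non-zero constant. It follows that $\widehat\cY_a(e_a)$ and $\widehat\cY_\infty(\infty)$ are invertible. Therefore, the single-valued function $\cY^{-1}\partial_y\cY$ has the form \eqref{fe}, with $M_a=-\frac L2\widehat\cY_a(e_a)^{-1}E_a\widehat\cY_a(e_a)$.

The orthogonal projection $\pi_j$ on $W_j$ commutes with the monodromy and with each $E_a$. Thus $\cY^{-1}\pi_j\cY$ is holomorphic on $\mathbb P^1$, and hence constant. This gives the statements on $\cG_j$.

Since $\cG$ is the kernel of a smooth family of operators and has constant dimension, it depends smoothly on $\kappa$. The monodromy is independent of $\kappa$, so $\cY^{-1}\partial_\kappa\cY$ is single-valued in $y$. It has the polar part $-M_a\,\partial_\kappa e_a/(y-e_a)$ at $e_a$, and vanishes at $\infty$ in the chosen frame. This proves \eqref{de}, whose integrability condition is \eqref{se}.
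\end{proof}

For $j<k/2$, the space $\cG_j$ is two-dimensional and each $M_a$ has eigenvalues $0$ and $-L/2$ on it. By \cite{jm}, the Schlesinger equations \eqref{se} are then equivalent to Painlev\'e VI in the variable $t$, with all four exponent differences equal to $L/2$.

\subsection{The chain with one site}
When $L=1$ we have $\cY=U$, and we write $R_a\in\operatorname{End}(V)$ for $M_a$. Thus
\begin{equation}\label{rd}
\partial_yU=UR(y),\qquad R(y)=\sum_a\frac{R_a}{y-e_a}.
\end{equation}
For $j<k/2$, the local system $W_j$ is induced from the character $(e^{2\pi\ti j/k},1)$ of the lattice $\eta\mathbb Z+\tau\mathbb Z$. The corresponding solutions of Painlev\'e VI are the algebraic solutions that Hitchin \cite{hi} constructed from Poncelet polygons. They are Okamoto transforms of Picard's solutions.

The algebraic Picard solutions correspond to characters of finite order, see \cite{maz}, and any character of $\mathbb Z^2$ of order $k$ is $\mathrm{SL}(2,\mathbb Z)$-equivalent to $(e^{2\pi\ti/k},1)$. Hence, up to B\"acklund transformations and analytic continuation, our seeds include all algebraic Picard solutions. The seed of \cite{r} corresponds to $k=3$.

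\begin{lemma}\label{sl}
We have $R_a^\dagger=-\frac12-R_{3-a}$. In particular, the one-site operators
\begin{gather*}
S_1=R_0+R_1-R_2-R_3,\qquad S_2=R_0-R_1+R_2-R_3,\\
S_3=-\ti(R_0-R_1-R_2+R_3)
\end{gather*}
are self-adjoint.
\end{lemma}

\begin{proof}
By \eqref{ac}, $U(u^\sharp)U(u)^\dagger$ is a scalar function times a constant invertible operator on $\mathbb C_0^k$. Differentiating in $\bar y$, we find that $\bar y^{-2}R(-1/\bar y)+R(y)^\dagger$ is a scalar. Its residue at $\bar y=e_a$ is $R_{3-a}+R_a^\dagger$. Both terms have spectrum $\{0,-1/2\}$, so their sum is $-1/2$.
\end{proof}

For $k=3$, the proof of Theorem~\ref{main} shows that the $S_b$ are multiples of the three Pauli matrices.

\section{Identification of the magnetizations}\label{is}

\subsection{Painlev\'e VI}
For $O\in\operatorname{End}(V)$, let $O^\tot=O^{(1)}+\dots+O^{(L)}$, where $O^{(i)}$ acts on the $i$th site.

\begin{theorem}\label{main}
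For all $k\geq3$, $\tau\in\ti\mathbb R_{>0}$ and $L=2n+1$,
\begin{equation}\label{me}
\Pi\,R_a^\tot\big|_{\cG}=M_a,\qquad a=0,\dots,3.
\end{equation}
Hence, for $1\leq j<k/2$, the restrictions of these magnetizations to $\cG_j$ solve the Schlesinger equations. The corresponding solution of Painlev\'e VI is obtained from the $j$th seed by the B\"acklund transformation that increases all four exponent differences by $n$.

Explicitly, the eigenvalues of $\Pi S_b^\tot$ on $\cG_j$ are $\pm x_b(t)$, where the real functions $x_1,x_2,x_3$ satisfy
\begin{gather}
\label{top}\frac{dx_1}{dt}=\frac{x_2x_3}{2t},\qquad\frac{dx_2}{dt}=\frac{x_1x_3}{2(1-t)},\qquad\frac{dx_3}{dt}=\frac{x_1x_2}{2t(1-t)},\\
\label{cas}x_1^2+x_2^2-x_3^2=L^2.
\end{gather}
\end{theorem}

The system \eqref{top} is the Euler top form of Painlev\'e VI, cf.\ \cite{du}.

\begin{proof}
Let $\Psi\in\cG$. By \eqref{dc}, $U^{\otimes(L+1)}Q_y=\mathsf Q\,U^{\otimes L}$, where $\mathsf Q$ does not depend on $y$. By Proposition~\ref{kp}, $\mathsf Q\,U^{\otimes L}\Psi=0$ for all $y$. Differentiating and using \eqref{rd}, we obtain
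$$Q_y\,R(y)^\tot\Psi=0.$$
By \eqref{hodge}, $R(y)^\tot\Psi$ then differs from $\Pi R(y)^\tot\Psi$ by an element of $\im Q_y$. Such elements are annihilated by $\delta(u)^{\otimes L}$. Hence
$$\partial_y\big(\delta(u)^{\otimes L}\Psi\big)=\delta(u)^{\otimes L}R(y)^\tot\Psi=\delta(u)^{\otimes L}\,\Pi R(y)^\tot\Psi.$$
Comparing with \eqref{fe} gives \eqref{me}. The systems for the lengths $1$ and $L$ have the same monodromy, and the exponents $-1/2$ are replaced by $-1/2-n$. They are thus related by a Schlesinger transformation \cite{jm}, which is the stated B\"acklund transformation.

Let $X_1$, $X_2$ and $-\ti X_3$ be the restrictions of $\Pi S_1^\tot$, $\Pi S_2^\tot$ and $\Pi S_3^\tot$ to $\cG_j$. They are traceless and self-adjoint. For $a=0,1,2,3$, the operator $4M_a+L$ equals
$$X_1+X_2+X_3,\quad X_1-X_2-X_3,\quad-X_1+X_2-X_3,\quad-X_1-X_2+X_3,$$
respectively. Each of these has square $L^2$. It follows that the $X_b$ anticommute and that $X_1^2+X_2^2+X_3^2=L^2$. At any fixed $t$, we can therefore write
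\begin{equation}\label{pa}
X_1=x_1\sigma_1,\qquad X_2=x_2\sigma_2,\qquad X_3=\ti x_3\sigma_3
\end{equation}
in a suitable basis, where $\sigma_b$ are the Pauli matrices and the $x_b$ are real. This gives \eqref{cas}.

Let $D=\kappa\,d/d\kappa=-2\sqrt t\,(1-t)\,d/dt$. The quantity $D\log(e_a-e_b)$ equals $1$ for $ab=01$, $-1$ for $ab=23$, $-1/\sqrt t$ for $ab=02,13$ and $-\sqrt t$ for $ab=03,12$. Hence \eqref{se} becomes
\begin{align*}
DX_1&=\frac{1-t}{2\sqrt t}\,[X_2,X_3],\\
DX_2+\tfrac12[X_1,X_2]&=-\frac{\sqrt t}2\,[X_1,X_3],\\
DX_3+\tfrac12[X_1,X_3]&=-\frac1{2\sqrt t}\,[X_1,X_2].
\end{align*}
Replacing $X_b$ by $GX_bG^{-1}$, where $DG=\frac12GX_1$, removes the commutators on the left. With constant Pauli matrices, \eqref{pa} solves the resulting system if and only if \eqref{top} holds. By uniqueness for ordinary differential equations, the form \eqref{pa} persists for all $t\in(0,1)$.
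\end{proof}

\subsection{The transfer matrix}
We now relate the spaces $\cG_j$ to the eight-vertex model. This subsection is not used in \S\ref{as}. Viewing elements of $V^{\otimes L}$ as theta functions of $L$ variables, define
$$(T(z)F)(u_1,\dots,u_L)=\sum_{\sigma\in\{\pm1\}^L}\ \prod_{i=1}^L\frac{\theta(\xi_i-\xi_{i+1}+z)\,\theta(\xi_i+\xi_{i+1})}{\theta(2\sigma_iu_i)}\,F(\xi_1,\dots,\xi_L),$$
where $\xi_i=\sigma_iu_i+\eta/2$ and $\xi_{L+1}=\xi_1$. Since $k\eta=1$, the result has the right quasi-periodicity. It is even in each variable, so the apparent poles cancel. Thus $T(z)$ acts on $V^{\otimes L}$. It is the transfer matrix built from Sklyanin's $L$-operator of spin $(k-2)/2$ \cite{sk}, in the factorized form of \cite{kz} and with a constant Pauli matrix inserted in the auxiliary space.

\begin{proposition}\label{tp}
The operator $T(z)$ preserves $\cG$, and acts there as $\theta(z)^L$ times an operator independent of $z$. On $\cG_j$,
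$$T(z)^2=4\cos^2(\pi j/k)\,\theta(z)^{2L}.$$
\end{proposition}

For $k=3$, this is the eigenvalue conjectured by Stroganov and established in \cite{hl2}.

\begin{proof}
We may assume $\theta(z)\neq0$. Let $u$ be regular with $y\neq0$, and let $u_i=u+c_i\eta$. Since $P_{1/y}(x+\eta/2)=-P_y(x)/y$, it follows from \eqref{du} that
\begin{equation}\label{tc}
\Big(\bigotimes_i\delta(u_i)\Big)T(z)=(-y)^{-L}\sum_\sigma\prod_i\frac{\theta(\xi_i-\xi_{i+1}+z)\,\theta(\xi_i+\xi_{i+1})}{\theta(2\xi_i)}\,\bigotimes_i\delta(\sigma_i\xi_i).
\end{equation}
This holds for all lengths.

In \eqref{dc}, the terms with $\mathbf 1$ are gauge terms on the larger space $\mathbb C^k$. Hence the coordinate of $Q_yF$ at a word $(c_i)$ is, up to normalization, a signed sum of coordinates of $F$, obtained by merging two equal adjacent letters. Suppose that $\sigma_i\xi_i\equiv\sigma_{i+1}\xi_{i+1}$ modulo $1$ in \eqref{tc}. If $\sigma_i\neq\sigma_{i+1}$, the $i$th factor vanishes. If $\sigma_i=\sigma_{i+1}$, then $c_i=c_{i+1}$ and that factor is $\theta(z)$. Consequently,
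\begin{equation}\label{tq}
T(z)\,Q_{1/y}=-y^{-1}\theta(z)\,Q_y\,T(z).
\end{equation}

To treat the adjoints, let $G$ be an entire function with $G(s+1)=G(s)$ and $G(s+\tau)=e^{-4\pi\ti(2s+\tau)}G(s)$. The residues of the elliptic function
$$s\mapsto\frac{G(s)}{\theta(s-\eta/2\pm x)\,\theta(s+\eta/2\pm v)}$$
sum to zero. Multiplying this relation by $\theta_1(kx\pm kv|k\tau)/\theta(x\pm v)$ gives
$$\sum_{\sigma=\pm1}\frac{G(\sigma x+\eta/2)}{\theta(2\sigma x)}\,K(\sigma x+\eta/2,v)=\sum_{\sigma=\pm1}\frac{G(-\sigma v-\eta/2)}{\theta(2\sigma v)}\,K(x,\sigma v+\eta/2).$$
Applying this at each site shows that $T(z)^{\mathrm t}=T(-z)$, where the transpose refers to the symmetric bilinear form with reproducing kernel $K$. By Lemma~\ref{il}, the vectors representing $\delta(\bar u+\tau/2+c\eta)$ for this form are proportional to $a_c$. The factor is independent of $c$, as both families sum to zero. By \eqref{dd}, $Q_y^\dagger$ is then a non-zero multiple of $Q_{-\bar y}^{\mathrm t}$. Now \eqref{tq} and its transpose show that $T(z)\cG\subseteq\cG$.

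Let $\Psi\in\cG$. Modulo $\im Q_{1/y}$, it is a combination of the vectors $\beta_a^{\otimes L}$ from the proof of Lemma~\ref{cl}. Since $k\geq3$, we may choose the base point $p$ different from the two zeros $\wp(u\pm\eta/2)$. If we take all $u_i=u$ in \eqref{tc}, only the two constant sequences $\sigma$ contribute. Together with \eqref{tq}, this gives
$$g_{T(z)\Psi}(u)=\big(-\theta(z)/y\big)^L\big(g_\Psi(u+\eta/2)+g_\Psi(u-\eta/2)\big).$$
Applying this twice completes the proof.
\end{proof}

\section{Applications}\label{as}

\subsection{The order parameter}
Let
$$\omega(s)=\left(\frac{\kappa^2-s^2}{1-\kappa^2s^2}\right)^{L/2},\qquad|s|\leq\kappa,$$
and $\omega(s)=0$ otherwise. Define
\begin{equation}\label{nd}
N_j=1+\sum_{m=1}^\infty\left(\frac{\cos(\pi j/k)}\pi\right)^{2m}\int_{(-1,1)^{2m}}\frac{\prod_{i=1}^{2m}\omega(s_i)\,ds_i}{\prod_{i=1}^{2m-1}(1-s_i^2s_{i+1}^2)}.
\end{equation}
This resembles the form factor expansions of Ising correlations \cite{lm}, which are also related to Picard's solutions \cite{mg}.

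For a bounded function $f$ on $(-1,1)$, let $\Gamma[f]$ be the Hankel operator on $\ell^2$ with entries $\pi^{-1}\int_{-1}^1s^{2p+2q}f(s)\,ds$, $p,q\geq0$. The Fej\'er--Riesz inequality $\int_{-1}^1|\sum a_ms^m|^2ds\leq\pi\sum|a_m|^2$ gives
\begin{equation}\label{hb}
\|\Gamma[f]\|\leq\sup|f|.
\end{equation}
Write $\Gamma=\Gamma[\omega]$, $\gamma=\pi j/k$ and $\lambda=\cos\gamma$. Then $\|\Gamma\|\leq\kappa^L$. Thus \eqref{nd} converges, and $N_j$ is the $(0,0)$ entry of $(1-\lambda^2\Gamma^2)^{-1}$.

\begin{theorem}\label{ft}
For $1\leq j<k/2$, the eigenvalues of $\Pi S_1^\tot$ on $\cG_j$ are $\pm x_1$, where
\begin{equation}\label{xf}
x_1=L+\kappa\frac{d}{d\kappa}\log N_j.
\end{equation}
If $k$ is even, the eigenvalue on the line $\cG_{k/2}$ is $L$.
\end{theorem}

\begin{proof}
On $W_{k/2}$ we have $E_0=E_1=0$ and $E_2=E_3=1$, which gives the last statement.

Let $j<k/2$, $\Psi\in\cG_j$ and $g_c=g_\Psi(u+c\eta)$. Put
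\begin{align*}
A_0&=\sum_cg_c\cos2\gamma c,&B_0&=\sum_cg_c\sin2\gamma c,\\
A_1&=\sum_cg_c\cos2\gamma(c+\tfrac12),&B_1&=\sum_cg_c\sin2\gamma(c+\tfrac12).
\end{align*}
Then $B_0\sin\gamma=\lambda A_0-A_1$ and $B_1\sin\gamma=A_0-\lambda A_1$.

Modulo $\tau$, the strip $0<\operatorname{Re}u<\eta/2$ is mapped bijectively by $Y$ to the complement of the slits $[-\kappa,\kappa]$ and $\{y\in\mathbb R:|y|\geq1/\kappa\}\cup\{\infty\}$. On this domain, let
$$q_0=y\sqrt{1-\kappa^2/y^2},\qquad q_1=\sqrt{1-\kappa^2y^2},\qquad\chi=(q_0/q_1)^L.$$
Crossing the inner slit corresponds to $u\mapsto-u$, under which $A_0$ is even and $B_0$ is odd. By the local analysis in Proposition~\ref{fp}, $A_0$ and $q_0^LB_0$ are therefore holomorphic for $|y|<1/\kappa$. Using $u\mapsto\eta-u$ in the same way, $y^LA_1$ and $q_1^LB_1$ are holomorphic for $|y|>\kappa$, including $\infty$.

Put $F_+=q_1^LA_0$ and $F_-=q_0^LA_1$. Then $F_+$ and $\lambda\chi F_+-F_-=q_0^LB_0\sin\gamma$ are holomorphic inside the unit circle. Likewise, $F_-$ and $F_+-\lambda\chi^{-1}F_-=q_1^LB_1\sin\gamma$ are holomorphic outside it. Since $\widehat\cY_\infty(\infty)$ is invertible, there is a unique $\Psi\in\cG_j$ such that
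\begin{equation}\label{nc}
F_-(\infty)=0,\qquad(F_+-\lambda\chi^{-1}F_-)(\infty)=1.
\end{equation}

Write $F_+=\sum_{i\geq0}f_iy^i$, $F_-=\sum_{i\geq1}f_i'y^{-i}$ and $\chi=\sum_mh_my^{-m}$. Since $\chi(1/y)=1/\chi(y)$, our conditions read
$$f_i'=\lambda\sum_{l\geq0}h_{i+l}f_l\quad(i\geq1),\qquad f_i=\delta_{i0}+\lambda\sum_{l\geq1}h_{i+l}f_l'\quad(i\geq0).$$
The function $\chi$ is odd, so $h_m=0$ for even $m$. Contracting the contour to the inner slit gives
$$h_{2m+1}=\frac{(-1)^{n+1}}\pi\int_{-\kappa}^\kappa s^{2m}\omega(s)\,ds,\qquad m\geq0.$$
The system splits according to parity. The equations for $f_{2p+1}$ and $f'_{2p+2}$ are homogeneous, with the matrix $\pm\lambda\Gamma[s^2\omega]$. By \eqref{hb}, these coefficients vanish. The other equations give $(1-\lambda^2\Gamma^2)(f_{2p})_p=(1,0,0,\dots)$. Hence $F_+$ is even, $F_-$ is odd and $F_+(0)=N_j$. At $y=0$, that is, at $u=\tau/4$, we obtain
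\begin{equation}\label{z0}
A_0=N_j,\qquad B_0=0.
\end{equation}

We have $q_1/y\to\pm\ti\kappa$ as $y\to\infty$. By \eqref{nc}, the vector $\Phi=\kappa^L\Psi$ is then constant in the frame of Proposition~\ref{fp}. By \eqref{z0}, $\cY(\tau/4)\Phi$ is $\kappa^LN_j$ times a constant vector. On the other hand, \eqref{de} at $y=0$ and \eqref{me} give
$$\kappa\frac d{d\kappa}\,\cY(\tau/4)\Phi=\cY(\tau/4)(M_0+M_1-M_2-M_3)\Phi=\cY(\tau/4)\,\Pi S_1^\tot\Phi.$$
Thus $\Phi$ is an eigenvector with eigenvalue \eqref{xf}. The trace on $\cG_j$ is zero.
\end{proof}

Since the states in $\cG$ are translation-invariant, $\pm x_1/L$ is the expectation value of $S_1$ at a single site.

\begin{corollary}\label{tl}
For fixed $k$ and $\tau$, we have $0\leq x_1-L=O(L\kappa^{2L})$ as $L\to\infty$. Thus $\cG$ has an orthonormal basis in which the expectation value of $S_1$ at a site tends exponentially fast to $+1$ for $\lfloor k/2\rfloor$ of the states, and to $-1$ for the others.
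\end{corollary}

\begin{proof}
For $L\geq3$ and $|s|<\kappa$,
$$0\leq\kappa\frac{\partial\omega}{\partial\kappa}=\frac{L\kappa^2(1-s^4)}{(1-\kappa^2s^2)^2}\left(\frac{\kappa^2-s^2}{1-\kappa^2s^2}\right)^{L/2-1}\leq\frac{L\kappa^L}{(1-\kappa^4)^2}.$$
Hence $N_j$ is increasing in $\kappa$. By \eqref{hb}, its derivative is $O(L\kappa^{2L})$.
\end{proof}

The chain is thus spontaneously ordered for every spin and every non-critical coupling. For $k=3$, the limit of the magnetization was conjectured in closed form by Fendley and Hagendorf \cite{fh}. In that case, $S_1$ is a Pauli matrix multiplied by the value of \eqref{xf} at $L=1$, and the limiting magnetization is the reciprocal of that value.

\subsection{Overlap with a product state}
Mangazeev and Bazhanov \cite{mb} conjectured formulas for the norm and the fully polarized component of the XYZ ground state. The next result gives the corresponding normalized overlap for all spins.

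\begin{corollary}\label{oc}
Let $a\in V$ be a unit vector proportional to $K(\cdot,\tau/4)$. For $j<k/2$, let $\Psi\in\cG_j$ be an eigenvector of $\Pi S_1^\tot$ with positive eigenvalue. Then
$$\frac{|\langle\Psi,a^{\otimes L}\rangle|^2}{\|\Psi\|^2}=\frac4k\sin^2(\pi j/k)\,\varrho^L\,N_j,$$
where $\varrho>0$ depends only on $k$ and $\tau$.
\end{corollary}

\begin{proof}
Normalize $\Psi$ by \eqref{nc}, and let $a_c$ represent $\delta(\tau/4+c\eta)$. Then $a$ is proportional to $a_0$. By \eqref{z0}, $\langle\Psi,a_c^{\otimes L}\rangle=(2N_j/k)\cos2\gamma c$.

Let $U_\infty$ be the limit of $yU$ as $u\to\eta/2+\tau/4$. The argument leading to \eqref{ac} gives $U_\infty a_c=\Lambda\,\alpha_{c-1}$ with $\Lambda\neq0$. By \eqref{nc}, $\widehat\cY_\infty(\infty)\Psi$ has the coordinates $(2b/k)\sin2\gamma(c+\frac12)$, where $|b|=\kappa^{-L}/\sin\gamma$. By Lemma~\ref{cl},
$$\Psi\equiv-\frac{b\,\Lambda^{-L}}{k\sin\gamma}\sum_c\cos(2\gamma c)\,a_c^{\otimes L}\pmod{\im Q_\infty}.$$
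Taking the inner product with $\Psi$, we get $\|\Psi\|^2=N_j/(k\,|\kappa\Lambda|^L\sin^2\gamma)$. The result follows, with $\varrho=\kappa|\Lambda|/\|a_0\|^2$.
\end{proof}

\subsection{The scaling limit}
The chain becomes critical as $t\to0$. We take this limit together with $L\to\infty$.

\begin{theorem}\label{st}
Fix $1\leq j<k/2$ and put $t=(r/L)^2$. As $L\to\infty$, locally uniformly for $r>0$,
$$\frac{x_1}L\to\cosh\psi(r),$$
where $\psi$ is a positive solution of
\begin{equation}\label{sg}
\psi''+\frac{\psi'}r=\frac12\sinh2\psi,\qquad\psi(r)\sim\frac2\pi\cos\Big(\frac{\pi j}k\Big)K_0(r),\quad r\to\infty.
\end{equation}
Here $K_0$ is the modified Bessel function.
\end{theorem}

These are the Painlev\'e III transcendents of McCoy, Tracy and Wu \cite{mtw}. Equation \eqref{sg} is the $tt^*$ equation that Cecotti and Vafa \cite{cv} derived for Landau--Ginzburg models with a Chebyshev superpotential.

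\begin{proof}
Put $c(s)=(1+s^2)/(1-s^2)$. Then $\omega(s)=F_L(rc(s))$, where
$$F_L(x)=\left(\frac{L-x}{L+x}\right)^{L/2},\qquad0\leq x\leq L,$$
and $F_L(x)=0$ for $x>L$. We have $F_L\leq e^{-x}$ and $F_L'=-F_L/(1-x^2/L^2)$. For large $L$, the first three derivatives of $F_L$ are therefore bounded by a constant times $e^{-x/2}$, and they converge locally uniformly to those of $e^{-x}$. Hence $\partial_r^m\omega\to\partial_r^me^{-rc(s)}$ for $m\leq3$, uniformly in $s$ and locally uniformly in $r$. By \eqref{hb}, $N_j$ converges in $C^3_{\mathrm{loc}}$ to the series $N$ obtained from \eqref{nd} with $\omega=e^{-rc(s)}$.

Let $v_1=x_1/L$, $v_2=x_2$ and $v_3=x_3/L$. By \eqref{xf},
$$v_1=1-(1-t)\,\partial_r\log N_j\ \longrightarrow\ f=1-\partial_r\log N$$
in $C^2_{\mathrm{loc}}$. Note that $v_1\geq1$ and $f>1$. In terms of $r$, \eqref{top} and \eqref{cas} read
$$v_1'=\frac{v_2v_3}r,\qquad v_2'=\frac{rv_1v_3}{1-t},\qquad v_3'=\frac{v_1v_2}{r(1-t)},\qquad v_1^2-v_3^2=1-\frac{v_2^2}{L^2}.$$
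It follows that
$$(rv_1')'=\frac{v_1}{1-t}\Big(rv_3^2+\frac{v_2^2}r\Big),$$
so $v_2$ and $v_3$ are locally bounded, uniformly in $L$. By the Arzel\`a--Ascoli theorem, they converge along a subsequence. Write $f=\cosh\psi$ with $\psi>0$. In the limit, $v_3=\pm\sinh\psi$ and $v_2=\pm r\psi'$, with a common constant sign. The equation for $v_2'$ becomes the differential equation in \eqref{sg}.

For $r\geq1$, both $e^{-rc}$ and its $r$-derivative are bounded by $e^{-r}$. By \eqref{hb}, the terms with $m\geq2$ in $N$ thus contribute $O(e^{-4r})$ to $\partial_rN$, and $N=1+O(e^{-2r})$. For the term with $m=1$, we use
$$\frac{c(s)+c(s')}{1-s^2s'^2}=\frac2{(1-s^2)(1-s'^2)},\qquad\int_{-1}^1\frac{e^{-rc(s)}}{1-s^2}\,ds=K_0(r).$$
This gives $f-1=2\pi^{-2}\lambda^2K_0(r)^2+O(e^{-4r})$, which is the stated asymptotics.
\end{proof}

We end by noting what has not been proved. We have worked in the translation-invariant sector, where $H\geq0$, and have not compared zero with the energies at other momenta; for $k=3$ this is done in \cite{hl2}. Moreover, our method gives magnetizations and overlaps with uniform product states, but not individual components. In particular, it does not settle the conjecture of Razumov and Stroganov \cite{ras} that all components for $k=3$ are polynomials with positive coefficients.

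\end{document}
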